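\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{case}{Case}

\newcommand{\co}{\operatorname{co}}

\title{A short proof of the threshold for Hausdorff convexification,\\ with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compact set $A\subset\mathbb{R}^n$, let $A(k)$ be its $k$-fold Minkowski average and $d(A)$ its Hausdorff distance from its convex hull. Van Hintum \cite{vH26} proved that $d(A(k))$ can equal $d(A)>0$ for all $k\leq n-1$, whereas $d(A(n))\leq\bigl(1-\frac{n-1}{n(2n-1)}\bigr)d(A)$ always holds. We give short proofs of both statements, using nothing beyond Carath\'eodory's theorem and the Cauchy--Schwarz inequality. For the second, the argument yields the stronger and optimal bound
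$$d(A(n))\leq\left(1-\frac1n\right)d(A)\qquad(n\geq2).$$
This answers a question of van Hintum, and for $n=2$ it proves a conjecture of Meyer.
\end{abstract}

\section{Introduction}

Let $A\subset\mathbb{R}^n$ be nonempty and compact, with convex hull $\co(A)$, and let $\|\cdot\|$ be the Euclidean norm. We write
$$A(k):=\left\{\frac{a_1+\dots+a_k}{k}:a_1,\dots,a_k\in A\right\}\qquad\text{and}\qquad d(A):=\max_{x\in\co(A)}\min_{a\in A}\|x-a\|.$$
Since $A\subset A(k)\subset\co(A)$, all the averages $A(k)$ have the same convex hull, and $d(A(k))\leq d(A)$. It is classical that $d(A(k))\to0$ \cite{Sta69,EG69}; see \cite{FMMZ18} for a survey.

How soon must this distance begin to drop? Dyn and Farkhi \cite{DF04} conjectured the inequality $d(A+B)^2\leq d(A)^2+d(B)^2$, which would force a drop by a factor $\sqrt2$ already at $k=2$. The inequality holds in the plane, by work of Meyer \cite{Mey24}, but Fradelizi, Madiman, Marsiglietti, and Zvavitch \cite{FMMZ18} found counterexamples with $A\neq B$ for $n\geq3$. Van Hintum \cite{vH26} then showed that the threshold is exactly $k=n$. The first half of his result is the following.

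\begin{thm}[van Hintum]\label{example}
For each $n\geq2$, some compact set $A\subset\mathbb{R}^n$ satisfies
$$d(A(1))=d(A(2))=\dots=d(A(n-1))>0.$$
\end{thm}

The second half is the bound $d(A(n))\leq\bigl(1-\frac{n-1}{n(2n-1)}\bigr)d(A)$ for $n\geq2$. Van Hintum asked whether the factor can be lowered to $1-\frac1n$, and Meyer \cite[Conjecture 1.1]{Mey26} conjectured that it can when $n=2$. We prove this stronger form directly.

\begin{thm}\label{bound}
If $n\geq2$, then every nonempty compact set $A\subset\mathbb{R}^n$ satisfies
$$d(A(n))\leq\left(1-\frac1n\right)d(A).$$
\end{thm}

The constant is optimal in every dimension (Remark \ref{sharp}). Together with the inequality $d(A(k+1))\leq\frac{k}{k+1}d(A(k))$ for $k\geq n$ from \cite{FMMZ16,FMMZ18}, the theorem gives $d(A(k))\leq\frac{n-1}{k}d(A)$ for all $k\geq n$.

The set we use for Theorem \ref{example} is van Hintum's: a simplex together with slightly lifted copies of its vertices. Our only change is to place it in the positive orthant, where the verification comes down to reading off one coordinate.

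For the upper bound, the proof in \cite{vH26} first treats the boundary of $\co(A)$. It then follows a ray from an interior point to the boundary, splits according to the position of the point on this ray, and balances two competing estimates. We replace all of this by the choice of one extremal simplex containing the point. If the point has a barycentric weight of at least $1/n$, we split off the corresponding vertex; this step goes back to \cite{Sch75,FMMZ16} and is also used in \cite{vH26}. Otherwise, extremality shows that the centroid of one of the facets is close to the point. Choosing an extremal simplex and exchanging a vertex is a familiar device, for instance from B\'ar\'any's proof of the colourful Carath\'eodory theorem \cite{Bar82}. The new ingredients here are the quantity that is maximized and the point that is exchanged in.

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{example}]
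Let $e_1,\dots,e_n$ be the standard basis, let $u:=(1,\dots,1)$, and put
$$T:=\co\{n^3e_1,\dots,n^3e_n\},\qquad A:=T\cup\{n^3e_i+u:1\leq i\leq n\}.$$
Then $\co(A)=T+[0,1]u$ and $T\subset A(k)$, so $d(A(k))\leq\|u\|=\sqrt n$ for every $k$.

For the reverse inequality, take $x:=(n^2+1)u\in T+u$, and let $m$ be an average of $k\leq n-1$ points of $A$. If all these points lie in $T$, then so does $m$, and $\|x-m\|\geq\sqrt n$ because $T$ lies in the hyperplane through $x-u$ orthogonal to $u$. Otherwise one of the points is $n^3e_i+u$. As points of $A$ have nonnegative coordinates,
$$m_i\geq\frac{n^3}{n-1}>n^2+n+1=x_i+n,$$
and again $\|x-m\|\geq\sqrt n$. Hence $d(A(k))=\sqrt n$ for $1\leq k\leq n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Fix a point of $\co(A)$ and translate it to the origin. We must find $n$ points of $A$, not necessarily distinct, whose sum has norm at most $(n-1)d(A)$.

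By Carath\'eodory's theorem, the origin is a convex combination $0=\sum_{i=0}^n\lambda_ia_i$ with $a_0,\dots,a_n\in A$. Such representations form a compact set, so we may choose one that maximizes
$$\Phi:=\sum_{0\leq i<j\leq n}\langle a_i,a_j\rangle.$$

\begin{case}
$\lambda_j\geq1/n$ for some $j$.
\end{case}
The point
$$z:=-\frac{a_j}{n-1}=\frac{1}{n-1}\Bigl(\sum_{i=0}^n n\lambda_ia_i-a_j\Bigr)$$
is then a convex combination of the $a_i$. Take $b\in A$ with $\|z-b\|\leq d(A)$. The sum $a_j+(n-1)b=(n-1)(b-z)$ has norm at most $(n-1)d(A)$, as required.

\begin{case}
$\lambda_i<1/n$ for all $i$.
\end{case}
Now the point
$$y:=\sum_{i=0}^na_i=\sum_{i=0}^n(1-n\lambda_i)a_i$$
is a convex combination of the $a_i$. Take $b\in A$ with $\|y-b\|\leq d(A)$.

Some $a_j$ can be replaced by $b$ while keeping the origin in the convex hull. This is trivial if $b=0$. If $b\neq0$, the ray from $b$ through $0$ leaves $\co\{a_0,\dots,a_n\}$ at a boundary point $w$, and $0\in[b,w]$. By Carath\'eodory's theorem in a supporting hyperplane, $w$ is a convex combination of only $n$ of the $a_i$, and we let $j$ be the unused index.

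Let $s:=y-a_j$ be the sum of the $n$ points that are kept. The replacement changes $\Phi$ by $\langle b-a_j,s\rangle$, which is at most $0$ by maximality. Therefore
$$\|s\|^2=\langle y-a_j,s\rangle\leq\langle y-b,s\rangle\leq d(A)\|s\|,$$
and so $\|s\|\leq d(A)\leq(n-1)d(A)$.
\end{proof}

This completes both proofs. We end with two complements, neither of which is used above.

\begin{rem}[Optimality]\label{sharp}
The set $A$ from the proof of Theorem \ref{example} attains equality in Theorem \ref{bound}. Consider $x:=(n^2-n+1)u+n^2e_1\in T+u$, and let $m$ be an average of $n$ points of $A$. If at most one of them lies outside $T$, then $\langle x-m,u\rangle\geq(n^3+n)-(n^3+1)=n-1$. If at least two do, then either $m_1\geq2n^2$ or $m_i\geq n^2$ for some $i\geq2$, so some coordinate of $m-x$ is at least $n-1$. In both cases
$$\|x-m\|\geq\frac{n-1}{\sqrt n}=\left(1-\frac1n\right)d(A).$$
\end{rem}

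\begin{rem}[Other norms]
Case 2 uses the inner product. The argument of \cite{vH26} does not, so its weaker constant is valid when $d$ is defined by an arbitrary norm. That argument can also be condensed to a few lines.

Let $K:=\co(A)$ and $G:=\frac1nA+\frac{n-1}{n}K$. Each point of $G$ is within $\frac{n-1}{n}d(A)$ of $A(n)$. Also $\partial K\subset G$, since a boundary point is a convex combination of $n$ points of $A$, one of which has weight at least $1/n$. Thus if $x\in K$ is at distance $\delta>0$ from $G$, the ball $B$ of radius $\delta$ about $x$ lies in $K$. Take $a\in A$ within $d(A)$ of $x$. The ball $\frac1na+\frac{n-1}{n}B\subset G$ has radius $\frac{n-1}{n}\delta$, and its centre is within $\frac1nd(A)$ of $x$. Hence $\delta+\frac{n-1}{n}\delta\leq\frac1nd(A)$, that is, $\delta\leq\frac{d(A)}{2n-1}$. It follows that
$$d(A(n))\leq\left(\frac{n-1}{n}+\frac1{2n-1}\right)d(A)=\left(1-\frac{n-1}{n(2n-1)}\right)d(A).$$
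\end{rem}

\end{document}
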